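\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title{Uniqueness of BKP and CKP hierarchies in orbifold Saito theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orbifold Saito theories of A and D type singularities with the group $\ZZ/2\ZZ$ define two dispersionless hierarchies with the same invariant sector. Basalaev showed that, for a particular dispersive extension of each, this sector becomes BKP in one case and CKP in the other.

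We prove that each of the two orbifold hierarchies has only one nontrivial graded dispersive extension, up to Miura transformations and rescaling. We also prove the converse: the invariant sector has no nontrivial extension other than BKP and CKP. The only integrability assumption is that the flows commute.
\end{abstract}
\maketitle

\section{Introduction}

A Dubrovin--Frobenius manifold defines a dispersionless integrable hierarchy. Adding dispersion takes further input, such as the Virasoro constraints of Dubrovin--Zhang \cite{DZ} or the cohomological field theory used by Buryak \cite{Bu}.

A stabilizing series of Dubrovin--Frobenius manifolds also defines a dispersionless hierarchy, now with infinitely many fields \cite{BDbN}. The series of types A, B and D give the dispersionless limits of KP, of BKP and of 2--component BKP reduced in one component.

The BKP and CKP hierarchies of \cite{DJKM} have the same dispersionless limit, so the B type series cannot tell them apart. Basalaev \cite{B26} separated them by means of Landau--Ginzburg orbifolds with the group $G=\ZZ/2\ZZ$. His theorem obtains BKP from the invariant sectors of the series $(A_{2N-1},G)$ and CKP from those of $(D_{N+1},G)$.

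In that theorem the dispersive terms are supplied by two known ambient hierarchies, reduced 2--component BKP and KP. This leaves two questions. Could another dispersive extension of the same orbifold give a different invariant sector? Does the invariant sector have dispersive extensions that come from neither orbifold?

\subsection*{Dispersive deformations}
We show that both answers are negative. By a \emph{deformation} of a hierarchy we mean any formal series of dispersive corrections that keeps the flows commuting. A deformation of an orbifold hierarchy is \emph{graded} if it respects the $G$--grading. The precise definitions are in Sections~\ref{sec: deformations} and~\ref{sec: graded}.

\begin{theorem}\label{theorem: main}
The following holds up to Miura transformations and rescaling of $\hbar$.
\begin{enumerate}
\item The hierarchy of the series $(A_{2N-1},G)$ has exactly one nontrivial graded deformation. Its invariant sector is BKP.
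\item The hierarchy of the series $(D_{N+1},G)$ has exactly one nontrivial graded deformation. Its invariant sector is CKP.
\item The common dispersionless invariant sector has exactly two nontrivial deformations, BKP and CKP.
\end{enumerate}
The Miura transformations in (1) and (2) are graded. All three statements remain true if one deforms only the first four flows after $\p/\p t_1$, together with the twisted flow in case (1).
\end{theorem}

Thus the nontrivial deformations of the invariant sector are in bijection with the two orbifold series, and the genus zero data of an orbifold determine which one it gives. The proof is completed in Section~\ref{sec: proof}.

The closest earlier result to (3) is due to Ferapontov and Moro \cite[Section~4.2]{FM}. They single out the BKP and CKP equations in a four--parameter family of fifth order equations by requiring that hydrodynamic reductions persist. Novikov and Ferapontov \cite{NF} apply this test to a general class of fifth order equations. We treat whole hierarchies, with no bound on the order and with arbitrary dependence on all the fields.

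Invariant sectors of Dubrovin--Zhang hierarchies were studied by Liu, Ruan and Zhang \cite{LRZ}, and recently by Liu, Zhang and Zhong \cite{LZZ}, who also find inequivalent reductions with a common dispersionless limit. These works start from a given dispersive hierarchy. The classification theorems of \cite{DLZ} and \cite{HI} concern finitely many fields and assume a bihamiltonian structure, or a Hamiltonian and a tau structure. We assume none of these.

Our proof uses the symbolic method (cf. \cite{SW,MN}) and the idea of Zakharov and Schulman \cite{ZS} that commuting flows constrain the resonances of the dispersion law.

\section{Integrable systems}

\subsection{Differential polynomials}
Let $\A_n$ be the space of homogeneous polynomials of \emph{degree} $n$ in the variables $\p^ju_i$, $i,j\ge0$, where $\p=\p/\p x$ and $x=t_1$. Put $\A=\prod_n\A_n$. The \emph{order} of a monomial is the total number of derivatives in it. A \emph{vector field} is a continuous derivation of $\A$ commuting with $\p$. It has order $k$ if its values on all $u_i$ have order $k$. For a polynomial $c=\sum c_iq^i$ we write $u(c)=\sum c_iu_i$. A prime always denotes $d/dq$.

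\subsection{Dispersionless systems of A and B type}
Put $r=1$ for type A and $r=2$ for type B. Let
\[
 q=p^r,\qquad \mu=r-1,\qquad \ell(q)=rq^{\mu},\qquad L=p+\sum_{i\ge0}u_ip^{-ri-1}.
\]
For $a\in\CC[q]$ let $h_a(p)=\int_0^pa(p^r)\,dp$, and let $H_a=h_a(L)_+$ be the part polynomial in $p$. The equations
\[
 D^0_aL=\p_pH_a\,\p L-\p H_a\,\p_pL
\]
define commuting vector fields of order one, with $D^0_1=\p$. These are the dispersionless KP and BKP hierarchies. By \cite{BDbN} they are, after rescaling, the systems of the stabilizing series $A_N$ and $B_N$. The Cauchy data used there are the residues $\res h_a(L)$, related to the $u_i$ by a triangular polynomial change of variables.

Since $u(c)=\res(Lc)$, integration by parts in $p$ gives
\begin{equation}\label{eq: moments}
 D^0_au(c)=\p\res(L\,c\,\p_pH_a)+\res(L\,\p H_a\,\p_pc).
\end{equation}
The linear part of the right hand side is $\p u(ac)$.

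\subsection{Deformations}\label{sec: deformations}
Fix $4\le d\le\infty$. From now on the labels $a,b$ of the flows run over polynomials of degree at most $d$, while $c$ is any polynomial.

A \emph{deformation} is a family of commuting vector fields
\[
 D_a=D^0_a+\sum_{k\ge1}\hbar^kD^k_a,\qquad D^k_a\text{ of order }k+1,
\]
linear in $a$, with $D_1=\p$. A \emph{Miura transformation} is a change of variables $u_i\mapsto u_i+\sum_{k\ge1}\hbar^kY^k_i$ with $Y^k_i\in\A$ of order $k$. A deformation is \emph{trivial} if it is Miura equivalent to $D^0$.

Call $X=(X_a)$ a \emph{cocycle of level $k$} if $D^0+\hbar^kX$ is a deformation modulo $\hbar^{k+1}$. Call it a \emph{coboundary} if $X_a=[D^0_a,Y]$ for a vector field $Y$ of order $k$. If two deformations agree modulo $\hbar^k$, their $\hbar^k$--terms differ by a cocycle. If this cocycle is a coboundary, conjugating one of them by $\exp(\hbar^kY)$ makes them agree modulo $\hbar^{k+1}$.

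\section{Wave solutions}

Let $\Lambda$ be a finite--dimensional local $\CC$--algebra with maximal ideal $\mathfrak m$. A \emph{$\Lambda$--family} consists of commuting vector fields $D_a$ on $\A\otimes\Lambda$ that are linear in $a$, have no terms of order zero, and satisfy $D_1=\p$ and $D_a\equiv D^0_a \bmod \mathfrak m$. A deformation taken modulo a power of $\hbar$ is an example. In this section all rings are tensored with $\Lambda$.

\subsection{Symbols and the dispersion law}\label{sec: symbols}
Let $R_n=\CC[\xi_1,q_1,\dots,\xi_n,q_n]$. Take commuting variables $e_i$ with $e_i^2=0$ and $\p e_i=\xi_ie_i$. The \emph{symbol} of an element of $\A_n$ is the coefficient of $e_1\cdots e_n$ after the substitution $u(c)=\sum_ic(q_i)e_i$. This identifies $\A_n$ with the symmetric elements of $R_n$, and order with degree in the $\xi_i$. In particular $\A_1=\CC[\xi,q]$, and we put $u(\xi c)=\p u(c)$.

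The linear part of $D_q$ has the form $\xi T$, where $T$ is multiplication by $q$ modulo $\mathfrak m$. So the $T^iu_0$ can be taken as new coordinates $u_i$. We call them \emph{normal} and use them from now on. This change does not affect $u_0$, and for a deformation it is a Miura transformation.

In normal coordinates the linear part of $D_a$ commutes with $q$. It is therefore multiplication by a polynomial $\omega_a(\xi,q)$ divisible by $\xi$, the \emph{dispersion law}. We have $\omega_1=\xi$ and $\omega_q=\xi q$. The linear part of a Miura transformation between two systems of normal coordinates also commutes with $q$, so the dispersion law is a Miura invariant. We call it \emph{undeformed} if $\omega_a=\xi a$.

\subsection{Existence of wave solutions}
Define derivations $\p_ae_i=\omega_a(\xi_i,q_i)e_i$. For a nonempty set of indices $S$ put
\[
 e_S=\prod_{i\in S}e_i,\quad \xi_S=\sum_{i\in S}\xi_i,\quad q_S=\frac1{\xi_S}\sum_{i\in S}\xi_iq_i,\quad
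 E_a=E^S_a=\sum_{i\in S}\omega_a(\xi_i,q_i)-\omega_a(\xi_S,q).
\]
As $E_q=\xi_S(q_S-q)$, we can write $E_a=\Delta_a+F_aE_q$. Here $\Delta_a=E_a|_{q=q_S}$, and both $\Delta_a$ and $F_a$ are polynomial once $\xi_S$ is inverted.

We look for a solution of $\p_au=D_au$ of the form $u(c)=\sum_SK_S(c)e_S$, with $K_{\{i\}}(c)=c(q_i)$ and with rational coefficients. All functionals of $c$ are extended linearly over the functions of $\xi_i,q_i$. The equations read
\begin{equation}\label{eq: wave}
 K_S(E_ac)=N_a(c),
\end{equation}
where $N_a(c)$ is the coefficient of $e_S$ in the nonlinear part of $D_au(c)$. It involves only proper subsets of $S$.

\begin{lemma}\label{lemma: elimination}
Let $|S|\ge2$ and let $N_a$ be any functionals such that
\begin{equation}\label{eq: compatible}
 N_a(E_bc)=N_b(E_ac).
\end{equation}
Then \eqref{eq: wave} has a unique solution. If $W=\sum_aC_aE_a$ does not depend on $q$, where the $C_a$ are polynomials in $q$, then $WK_S(c)=\sum_aN_a(C_ac)$.
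\end{lemma}
\begin{proof}
The last formula follows from \eqref{eq: wave}. Conversely, if $W$ is invertible, it defines a solution by \eqref{eq: compatible}. One can take $W=\Delta_{q^2}\equiv\sum\xi_i(q_i-q_S)^2\bmod\mathfrak m$.
\end{proof}

The wave solution now exists by induction on $S=\{1,\dots,n\}$. Indeed, let $\Phi$ be the substitution given by the terms already found, and let $\Theta_a=\Phi D_a-\p_a\Phi$. Then $\Theta_au(c)=N_a(c)e_S$, and $\Theta_a$ kills all nonlinear terms. The operator $\Theta_aD_b+\p_a\Theta_b=\Phi D_aD_b-\p_a\p_b\Phi$ is symmetric in $a,b$. Applied to $u(c)$, this is \eqref{eq: compatible}.

If the dispersion law is undeformed, we will use Lemma~\ref{lemma: elimination} with the polynomials
\begin{equation}\label{eq: W}
 W_a=\xi_S\,(E_{qa}-q_SE_a-aE_q)=\sum_{i<j}\xi_i\xi_j(q_i-q_j)\big(a(q_i)-a(q_j)\big),\qquad a=q,q^2.
\end{equation}
For $n\ge3$ they are coprime. Indeed, $W_q$ is a quadratic form of rank three in the $\xi_i$ with coprime coefficients, hence irreducible. It does not divide $W_{q^2}$ because $q_1+q_2\ne q_1+q_3$.

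\subsection{Two waves}
For $S=\{1,2\}$ the right hand side of \eqref{eq: wave} is the symbol $Q_a(c)$ of the quadratic part of $D_au(c)$. Put $\kappa=K_{12}(1)$ and $\bar R=R_2[\xi_{12}^{-1}]$. Equation \eqref{eq: wave} gives
\begin{equation}\label{eq: Gamma}
 \Gamma_a:=\Delta_a\kappa=Q_a(1)-Q_q(F_a)\in\bar R,\qquad K_{12}(c)\equiv\kappa\,c(q_{12})\mod\bar R.
\end{equation}
We write elements of $\bar R$ in the variables $q=q_{12}$ and $s$, where $q_1=q+\xi_2s$ and $q_2=q-\xi_1s$. Define the \emph{amplitude}
\[
 g=\Gamma_{q^2}/\xi_{12}=g_0(\xi_1,\xi_2)+g_1(\xi_1,\xi_2)s+O(s^2).
\]
The coefficients $g_0,g_1$ are polynomial in $q$. The first is symmetric in $\xi_1,\xi_2$ and the second is antisymmetric. For an undeformed dispersion law, $\kappa=g/(\xi_1\xi_2s^2)$.

Let us compute the amplitude $g^0$ of $D^0$. Put $a[q_1,q_2]=(a(q_1)-a(q_2))/(q_1-q_2)$. At $u(c)=c(q_2)e_2$ we have $H_a=h_a(p)+p^\mu a[q,q_2]e_2$. So \eqref{eq: moments} gives
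\begin{equation}\label{eq: Q}
 Q^0_a(c)=\xi_{12}\,c(q_1)\big(\mu+\ell(q_1)\p_{q_1}\big)a[q_1,q_2]+\xi_2\,\ell(q_1)c'(q_1)\,a[q_1,q_2]+(1\leftrightarrow2).
\end{equation}
With $F_{q^2}=q+q_{12}$ we obtain $g^0=1$ for type A and $g^0=q_1+q_2$ for type B. In both cases
\[
 g^0=\ell(q)+\mu(\xi_2-\xi_1)s.
\]

For $\rho\in1+\mathfrak m[\xi,q]$, the coordinates $u(\rho c)$ are again normal. Write $\rho_S=\rho(\xi_S,q_S)$. By \eqref{eq: Gamma}, passing to these coordinates has the effect
\begin{equation}\label{eq: gauge}
 \kappa\mapsto\frac{\rho_{12}}{\rho_1\rho_2}\,\kappa\mod\bar R.
\end{equation}

\subsection{Three waves}
For functions $f_1,f_2$ of $q$ define
\[
 [f_1,f_2]_{\xi_1,\xi_2}=\res_{s=0}\frac{g\,f_1(q_1)f_2(q_2)}{s^2}\,ds=g_0\,(\xi_2f_1'f_2-\xi_1f_1f_2')+g_1f_1f_2.
\]

\begin{proposition}\label{prop: Jacobi}
If the dispersion law is undeformed, then
\begin{equation}\label{eq: Jacobi}
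 \sum_{\mathrm{cyc}}\big[[f_1,f_2]_{\xi_1,\xi_2},f_3\big]_{\xi_{12},\xi_3}=0.
\end{equation}
\end{proposition}
\begin{proof}
Let $\Pi=\prod_{i<j\le3}\xi_i\xi_j(q_i-q_j)^2$. By Lemma~\ref{lemma: elimination} and \eqref{eq: W}, the $K_{ij}$ take values in $\Pi^{-1}R_3$. So does $N_a$ for $S=\{1,2,3\}$. Since $W_q$ and $W_{q^2}$ are coprime, so does $K_{123}$.

Let $\OO$ be the ring of rational functions with no pole along $q_1=q_2$. Let a tilde denote a two--wave quantity evaluated at $(\xi_{12},q_{12};\xi_3,q_3)$. By \eqref{eq: Gamma}, $N_a\equiv\kappa\tilde Q_a\bmod\OO$. Also $E^{123}_a=\tilde E_a+\Delta^{12}_a$, and $\kappa\Delta^{12}_a\in\OO$. Hence $\kappa\tilde K$ solves \eqref{eq: wave} modulo $\OO$. As $W_q$ is a unit of $\OO$, Lemma~\ref{lemma: elimination} gives
\[
 K_{123}(1)\equiv\kappa\tilde\kappa=\frac{g\,\tilde g}{\xi_1\xi_2\xi_3\xi_{12}\,s^2\tilde s^2}\mod\OO.
\]

Take polynomials $f_i$. On the plane $q_{123}=\mathrm{const}$ consider the form
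\[
 K_{123}(1)f_1(q_1)f_2(q_2)f_3(q_3)\,\Omega,\qquad
 \Omega=d(q_1-q_2)\wedge d(q_2-q_3)=\xi_{12}\xi_{123}\,ds\wedge d\tilde s.
\]
Its poles lie on the three concurrent lines $q_i=q_j$. Take the residue along a line and then at the common point. These three iterated residues sum to zero: only the part of the form invariant under dilations contributes, and for that part this is the residue theorem on $\mathbb P^1$.

The iterated residue for $q_1=q_2$ is $\xi_{123}/(\xi_1\xi_2\xi_3)$ times the first term of \eqref{eq: Jacobi}. Both $K_{123}(1)$ and $\Omega$ are cyclically symmetric, so \eqref{eq: Jacobi} holds for polynomials. Being a differential identity, it holds for all functions.
\end{proof}

Take $f_i=e^{\lambda_iq}$ and put $v_{ij}=\xi_j\lambda_i-\xi_i\lambda_j$, $\tilde g_j=g_j(\xi_{12},\xi_3)$. Then \eqref{eq: Jacobi} becomes
\begin{equation}\label{eq: Jacobi exp}
 \sum_{\mathrm{cyc}}\Big((g_0v_{12}+g_1)\big(\tilde g_0(v_{23}-v_{31})+\tilde g_1\big)+\xi_3\tilde g_0(g_0'v_{12}+g_1')\Big)=0.
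\end{equation}
The only linear relation among the three forms $v_{ij}$ in $\lambda$ is $\xi_3v_{12}+\xi_1v_{23}+\xi_2v_{31}=0$. Their three pairwise products are independent. So the part of \eqref{eq: Jacobi exp} quadratic in $\lambda$ gives
\begin{equation}\label{eq: g0}
 g_0(\xi_1,\xi_2)\,g_0(\xi_{12},\xi_3)=g_0(\xi_2,\xi_3)\,g_0(\xi_{23},\xi_1).
\end{equation}

\section{Infinitesimal deformations}

Throughout this section $\pi_k=\xi_1^k+\xi_2^k-\xi_{12}^k$.

\subsection{The dispersion law}

\begin{lemma}\label{lemma: dispersion}
Let $\Lambda=\Lambda_0[\hbar]/\hbar^{k+1}$ with $k\ge1$. Suppose that a $\Lambda$--family has $\omega_a=\xi A_a+\hbar^k\xi^{k+1}\psi_a$, where $A_a,\psi_a\in\Lambda_0[q]$. Then $\psi_a=\chi A_a''$ for some $\chi\in\Lambda_0[q]$, and $\chi=0$ unless $k=2$.
\end{lemma}
\begin{proof}
Taylor expansion gives $\Delta_a=\frac12\xi_1\xi_2\xi_{12}s^2U_a+\hbar^kV_a$, where modulo $s^2$
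\[
 U_a\equiv A_a''+\tfrac13(\xi_2-\xi_1)sA_a''',\qquad V_a\equiv\pi_{k+1}\psi_a+\xi_1\xi_2(\xi_1^k-\xi_2^k)s\psi_a'.
\]
Since $\ell\neq0$, the series $\Gamma_{q^2}$ is invertible in $\CC(\xi_1,\xi_2,q)[[s]]\otimes\Lambda$. By \eqref{eq: Gamma}, $\Delta_a$ is then a multiple of $\Delta_{q^2}$ in this ring. The coefficients of $\hbar^0$ and $\hbar^k$ give
\[
 V_a\equiv(V_{q^2}/U_{q^2})\,U_a\mod s^2.
\]
At $s=0$ this says $\psi_a=\chi A_a''$ with $\chi=\psi_{q^2}/A_{q^2}''$. This is a polynomial because $A''_{q^2}-2$ is nilpotent.

The maps $a\mapsto A_a''$ and $a\mapsto A_a'''$ are independent, as one sees from $a=q^2,q^3$. Comparing the terms $sA_a'''$ we get
\[
 \chi\cdot\big(3\xi_1\xi_2(\xi_1^k-\xi_2^k)-(\xi_2-\xi_1)\pi_{k+1}\big)=0.
\]
The coefficient of $\xi_1^{k+1}\xi_2$ in the bracket is $2-k$.
\end{proof}

Let $X$ be a cocycle of level $k$. Passing to normal coordinates for $D^0+\hbar^kX$ changes $X$ by a coboundary. By Lemma~\ref{lemma: dispersion} we then have
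\[
 \omega_a=\xi a+\hbar^k\xi^{k+1}\chi a'',\qquad g=g^0+\hbar^k\gamma.
\]
Both $\chi=\chi(X)$ and $\gamma=\gamma(X)$ are linear in $X$.

\begin{lemma}\label{lemma: shift}
The polynomial $\chi$ is a constant multiple of $\ell$. If $\chi=0$, then $\gamma$ is divisible by $\xi_1\xi_2$ in $\bar R$.
\end{lemma}
\begin{proof}
The idea is to apply Lemma~\ref{lemma: dispersion} on a nearby constant background. Fix $z\in\CC$ and substitute $u(c)+\delta c(z)$ for $u(c)$, where $\delta^2=0$. We get a family over $\CC[\delta,\hbar]/(\delta^2,\hbar^{k+1})$. Write its dispersion law as $\omega_a+\delta\dot\omega_a$, so that $\dot\omega_q=0$.

In the normal coordinates of this family, the old coordinate $u(c)$ has some symbol $c(q_1)+\delta J(c)$. The $\delta$--term of the linear part of $D_au(c)$ gives
\[
 Q_a(c)=J(E_ac)+\dot\omega_ac(q_1)\qquad\text{at }\xi_2=0,\ q_2=z.
\]
On this locus $\Delta_a=0$ and $E_a=F_aE_q$. Hence by \eqref{eq: Gamma}
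\[
 \dot\omega_a=\Gamma_a|_{\xi_2=0}=\sigma\cdot\p_{\xi_2}\Delta_a|_{\xi_2=0},\qquad\sigma=(\xi_2\kappa)|_{\xi_2=0}.
\]
Here $\sigma$ is defined because $\Delta_{q^2}$ has a simple zero along $\xi_2=0$.

Write $\xi,q$ for $\xi_1,q_1$, and put $y=q-z$ and $T_a=a(z)-a+ya'$. Then $\sigma=\xi\sigma_0+\hbar^k\xi^{k+1}\sigma_1$ with $\sigma_0=m/y^2$, where $m=1$ for type A and $m=q+z$ for type B. Since $\chi=0$ unless $k=2$, we have
\[
 \p_{\xi_2}\Delta_a|_{\xi_2=0}=T_a+\hbar^k\xi^k\big(y(\chi a'')'-3\chi a''\big).
\]
So Lemma~\ref{lemma: dispersion} applies with $A_a=a+\delta\sigma_0T_a$. It gives a polynomial $\dot\chi$ such that
\[
 \sigma_1T_a+\sigma_0\big(y(\chi a'')'-3\chi a''\big)=\dot\chi a''+\chi(\sigma_0T_a)''.
\]
We have $T_a'=ya''$. The functionals $T_a,a'',a'''$ are independent on polynomials of degree at most four. Comparing the coefficients of $T_a$ and $a''$ we find
\[
 \sigma_1=\chi\sigma_0'',\qquad y\dot\chi=m\chi'-2m'\chi.
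\]
Put $q=z$ in the second equation. As $z$ is arbitrary, $\chi'=0$ for type A and $q\chi'=\chi$ for type B. If $\chi=0$, then $\sigma_1=0$, so $\xi_2$ divides $\gamma$. By symmetry so does $\xi_1$.
\end{proof}

\subsection{The amplitude}

\begin{proposition}\label{prop: cocycles}
Let $X$ be a cocycle of level $k$ with $\chi(X)=0$. For type A, or for $k\ne2$, it is a coboundary. For type B and $k=2$ we have $\gamma|_{q=s=0}=-4\beta\xi_1\xi_2$ with a constant $\beta=\beta(X)$, and $X$ is a coboundary if $\beta=0$.
\end{proposition}
\begin{proof}
Write $\gamma=\gamma_0+\gamma_1s+O(s^2)$. Each $\gamma_j$ is homogeneous of degree $k+j$ in $\xi_1,\xi_2$. By Lemma~\ref{lemma: shift} it vanishes when $\xi_1\xi_2=0$.

\emph{Step 1: the term $\gamma_0$.} The $\hbar^k$--term of \eqref{eq: g0} is
\[
 \gamma_0(\xi_1,\xi_2)+\gamma_0(\xi_{12},\xi_3)=\gamma_0(\xi_2,\xi_3)+\gamma_0(\xi_{23},\xi_1).
\]
By homogeneity, $\p_{\xi_2}\gamma_0|_{\xi_2=0}=-k\ell\varphi\,\xi_1^{k-1}$ for a function $\varphi(q)$ with $\ell\varphi\in\CC[q]$. Differentiating the identity at $\xi_3=0$ gives $\p_{\xi_2}\gamma_0=k\ell\varphi\,(\xi_2^{k-1}-\xi_{12}^{k-1})$. Hence $\gamma_0=\ell\varphi\pi_k$. If $k=1$, then $\gamma_0=0$ and we replace $\varphi$ by zero.

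\emph{Step 2: the term $\gamma_1$.} Put $\rho=1+\hbar^k\xi^k\varphi$. The bracket of $g^0\rho_1\rho_2/\rho_{12}$ is the bracket of $g^0$ transported by $f\mapsto\rho f$, so it satisfies \eqref{eq: Jacobi}. By Step 1,
\[
 g\equiv g^0\rho_1\rho_2/\rho_{12}+\hbar^k\varepsilon(\xi_1,\xi_2)s\mod s^2.
\]
Here $\varepsilon$ is antisymmetric, homogeneous of degree $k+1$, and zero when $\xi_1\xi_2=0$. We show that $\varepsilon=0$.

Subtract the two identities \eqref{eq: Jacobi exp} and take the part linear in $\lambda$. It says that
\[
 \Psi=\big(\varepsilon(\xi_{12},\xi_3)-\varepsilon(\xi_1,\xi_3)-\varepsilon(\xi_2,\xi_3)\big)/\xi_3
\]
is cyclically symmetric, hence totally symmetric. It vanishes at $\xi_1=0$, and therefore at $\xi_3=0$. So $n(\xi_1)=\p_{\xi_2}\varepsilon|_{\xi_2=0}$ is additive, hence linear. Next, the function
\[
 \xi_2\xi_3\,\p_{\xi_1}\Psi|_{\xi_1=0}=\xi_2\,\p_{\xi_2}\varepsilon(\xi_2,\xi_3)+\xi_2\,n(\xi_3)
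\]
is symmetric in $\xi_2,\xi_3$, and so is its last term. As $\varepsilon$ is antisymmetric, this means $(\xi_2\p_{\xi_2}+\xi_3\p_{\xi_3})\varepsilon(\xi_2,\xi_3)=0$. Thus $(k+1)\varepsilon=0$, and
\begin{equation}\label{eq: gamma1}
 \gamma_1=\ell\varphi'\,\xi_1\xi_2(\xi_1^{k-1}-\xi_2^{k-1})+\mu\varphi\,(\xi_2-\xi_1)\pi_k.
\end{equation}

For type A the function $\varphi$ is a polynomial. For type B it is a polynomial plus $\beta/q$. If $k\geq2$, the coefficient of $q^{-1}\xi_1^k\xi_2$ in \eqref{eq: gamma1} is $(k-2)\beta$. Since $\gamma_1$ is polynomial in $q$, we get $\beta=0$ unless $k=2$. For $k=2$ we have $\gamma_0|_{q=0}=2\beta\pi_2=-4\beta\xi_1\xi_2$. It remains to show that $X$ is a coboundary when $\varphi$ is a polynomial.

\emph{Step 3: removing the quadratic terms.} Now $\rho$ defines a Miura transformation. By \eqref{eq: gauge}, after applying it $\gamma$ is divisible by $s^2$. It is also divisible by $\xi_1\xi_2$, by Lemma~\ref{lemma: shift}. So the $\hbar^k$--term of $\kappa$ lies in $\bar R$.

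By \eqref{eq: Gamma}, the $\hbar^k$--term $K$ of $K_{12}$ takes values in $\bar R$. By Lemma~\ref{lemma: elimination}, $\xi_1\xi_2(q_1-q_2)^2K$ takes values in $R_2$. Hence so does $K$. Let $Y$ be the vector field of order $k$ for which $Yu(c)$ has symbol $K(c)$. The lowest term of $[D^0_a,Y]u(c)$ has symbol $K(E_ac)$. By \eqref{eq: wave}, $X-[D^0,Y]$ has no terms of degree less than three.

\emph{Step 4: removing the higher terms.} Suppose that $X$ starts in degree $n\ge3$, with symbols $N_a(c)$. The cocycle condition in degree $n$ is \eqref{eq: compatible}. The solution $K$ given by Lemma~\ref{lemma: elimination} takes values in $R_n$, because $W_q$ and $W_{q^2}$ are coprime. It is symmetric and of degree $k$ in the $\xi_i$. As in Step 3, it removes the terms of degree $n$. The sum of the resulting vector fields over all $n$ converges in $\A$.
\end{proof}

\subsection{An obstruction}

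\begin{lemma}\label{lemma: obstruction}
Let $D^0+\hbar^2X+O(\hbar^3)$ be a B type deformation modulo $\hbar^5$. If $\chi(X)=0$, then $\beta(X)=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma: dispersion}, the first nonzero correction to the dispersion law can occur only at $\hbar^2$. So the dispersion law is undeformed, and \eqref{eq: g0} holds modulo $\hbar^5$. At $q=0$ we have $g_0=-4\beta\hbar^2\xi_1\xi_2+O(\hbar^3)$. The $\hbar^4$--term of \eqref{eq: g0} is then $16\beta^2\xi_1\xi_2\xi_3(\xi_{12}-\xi_{23})=0$.
\end{proof}

\section{KP, BKP and CKP}

\subsection{Lax form}
We recall the three hierarchies of \cite{DJKM}. Write pseudodifferential operators by their Weyl symbols in $p=\hbar\p$. The product is then the Moyal product $\star$, and the adjoint is $L^*(p)=L(-p)$. The flows are $D_aL=\hbar^{-1}[H_a,L]$, where $H_a=h_a(L)_+$ is computed with $\star$, and
\begin{align*}
 \text{KP}:&\quad L=p+\textstyle\sum u_ip^{-i-1},\\
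 \text{CKP}:&\quad L=p+\textstyle\sum u_ip^{-2i-1},&&\text{that is, }L^*=-L,\\
 \text{BKP}:&\quad L=p^{-1}\star\big(p^2+\textstyle\sum u_ip^{-2i}\big),&&\text{that is, }L^*=-p\star L\star p^{-1}.
\end{align*}
KP is a deformation of type A, and the other two are deformations of type B.

For BKP and CKP give $\p$ \emph{weight} $1$ and $u_i$ weight $2i+2$. Then $D_{q^j}$ has weight $2j+1$, so only even powers of $\hbar$ occur. The same is true for KP by the parity of the Moyal product. Denote the $\hbar^2$--terms by $X^{\mathrm{KP}},X^{\mathrm B},X^{\mathrm C}$. A subscript $\lambda\in\CC$ on a hierarchy means that $\hbar^2$ is replaced by $\lambda\hbar^2$.

\subsection{The invariants}
For KP we have $\omega_a=\hbar^{-1}\big(h_a(q+\hbar\xi/2)-h_a(q-\hbar\xi/2)\big)$, so $\chi(X^{\mathrm{KP}})=1/24$.

For BKP and CKP put $\p_y=3D_q$, $\p_t=5D_{q^2}$, $U=3u_0$ and $V=3\res L^3$, so that $V_x=U_y$. The first equation of the hierarchy is (see \cite{DJKM,KD})
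\begin{equation}\label{eq: fifth}
 9U_t+\hbar^4U_{xxxxx}+5\hbar^2(UU_{xxx}+\theta U_xU_{xx}-U_{xxy})+5(U^2-V)U_x-5UU_y-5V_y=0,
\end{equation}
with $\theta=1$ for BKP and $\theta=5/2$ for CKP. Substituting $u_0=e_1+e_2+\kappa e_1e_2$ we get
\begin{equation}\label{eq: BC data}
 \omega_{q^2}=\xi q^2+\frac{\hbar^2}3\xi^3q-\frac{\hbar^4}{45}\xi^5,\qquad
 g=q_1+q_2-\frac{\hbar^2}3\big(\xi_1^2+(\theta-1)\xi_1\xi_2+\xi_2^2\big).
\end{equation}
Therefore
\begin{equation}\label{eq: BC invariants}
 \chi(X^{\mathrm B})=\chi(X^{\mathrm C})=q/6,\qquad\beta(X^{\mathrm C}-X^{\mathrm B})=1/8.
\end{equation}
All three deformations are nontrivial, since their dispersion laws are deformed.

\subsection{Classification}

\begin{proposition}\label{prop: classification}
Every deformation of type A is Miura equivalent to some $\mathrm{KP}_\lambda$. Every deformation of type B is Miura equivalent to some $\mathrm{BKP}_\lambda$ or $\mathrm{CKP}_\lambda$.
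\end{proposition}
\begin{proof}
By Lemma~\ref{lemma: dispersion} and Proposition~\ref{prop: cocycles}, all cocycles of level $k\ne2$ are coboundaries. So we may assume $D=D^0+\hbar^2X+O(\hbar^3)$, and the class of $X$ modulo coboundaries determines $D$ up to equivalence.

By Lemma~\ref{lemma: shift} and Proposition~\ref{prop: cocycles}, for type A we may take $X=\lambda X^{\mathrm{KP}}$. For type B, using also \eqref{eq: BC invariants}, we may take $X=\lambda_{\mathrm B}X^{\mathrm B}+\lambda_{\mathrm C}X^{\mathrm C}$. We must show that $\lambda_{\mathrm B}\lambda_{\mathrm C}=0$.

Put $\langle X,Z\rangle_{ab}=[X_a,Z_b]+[Z_a,X_b]$. Call such an expression \emph{exact} if it equals $\langle D^0,Z\rangle$ for a family $Z$ of order five with $Z_1=0$. The $\hbar^4$--term of $[D_a,D_b]=0$ says that $\langle X,X\rangle$ is exact. The same holds for $X^{\mathrm B}$ and $X^{\mathrm C}$.

If $\lambda_{\mathrm B}\lambda_{\mathrm C}\ne0$, it follows that $\langle X^{\mathrm B},X^{\mathrm C}\rangle$ is exact. Then so is $\langle X^{\mathrm C}-X^{\mathrm B},X^{\mathrm C}-X^{\mathrm B}\rangle$. Hence $D^0+\hbar^2(X^{\mathrm C}-X^{\mathrm B})+\hbar^4Z$ is a deformation modulo $\hbar^5$ for some $Z$. By \eqref{eq: BC invariants} this contradicts Lemma~\ref{lemma: obstruction}.
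\end{proof}

\section{Orbifold Saito theory}

\subsection{Graded deformations}\label{sec: graded}
We take the Dubrovin--Frobenius manifolds of the two orbifolds from \cite[Theorem~5.1]{B26}. For $(D_{N+1},G)$ it is the manifold $A_{2N-1}$, and the twisted coordinates are those of even index. For $(A_{2N-1},G)$ it is the manifold $D_{N+1}$, and only the last coordinate is twisted.

\emph{The series $(D_{N+1},G)$.} Its hierarchy is the A type system. The grading is given by the involution $\iota(u_i)=(-1)^iu_i$. A deformation is graded if $\iota D_{a(q)}\iota=D_{a(-q)}$, and a Miura transformation is graded if it commutes with $\iota$. The invariant sector consists of the flows with even $a$ on the locus $u_1=u_3=\dots=0$. Since $\iota$ is the map $L\mapsto-L^*$, the KP hierarchy is graded and its invariant sector is CKP.

\emph{The series $(A_{2N-1},G)$.} Its hierarchy is the D type system, equations (dlD-1) and (dlD-2) of \cite{B26}. It extends the B type system by a twisted field $w=\p_1\p_0f$ and a twisted flow $D_*=\p/\p t_0$. In Lax form,
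\begin{equation}\label{eq: D type}
 D^0_aw=\p\big(w\,\p_pH_a|_{p=0}\big),\qquad D^0_*L=p^{-1}w_x\,\p_pL+p^{-2}w\,\p L.
\end{equation}
There is no equation for $D_*w$, which is a free variable.

Define $\B$ like $\A$, with the additional generator $w$. A graded deformation adds to $D_au_i$, $D_aw$ and $D_*u_i$ terms $\hbar^k\cdot(\text{element of $\B$ of order }k+1)$. They are linear in $a$ and keep $D_1=\p$. We require that $D_aw$ and $D_*u_i$ be odd in $w$, and that
\[
 [D_a,D_b]=0,\qquad[D_a,D_*]u_i=0.
\]
As $D_*w$ is free, the last condition forces $D_au_i$ to be independent of $w$. The invariant sector is the resulting B type deformation on $\A$. A graded Miura transformation consists of a Miura transformation of $\A$ and a change $w\mapsto w+\sum\hbar^kY^k$, with $Y^k\in\B$ of order $k$ and odd in $w$.

The reduced 2--component BKP hierarchy (cf. \cite{LWZ,BDbN}) is such a deformation. It consists of BKP together with
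\begin{equation}\label{eq: model}
 D_aw=-\hbar^{-1}H_a^*(w),\qquad D_*L=\hbar^{-1}[L,p^{-1}\star w].
\end{equation}
Indeed, the BKP operators $H_a$ annihilate constants. Hence $\hbar D_a(p^{-1}\star w)=[H_a,p^{-1}\star w]_-$, which implies that $D_*$ commutes with $D_a$. The limit of \eqref{eq: model} as $\hbar\to0$ is \eqref{eq: D type}.

\subsection{The twisted sector}

\begin{proposition}\label{prop: no CKP}
CKP is not the invariant sector of any graded deformation of the D type system.
\end{proposition}
\begin{proof}
Suppose it is. Write $D_aw=B_a(w)+O(w^3)$ and put $P=-3B_q^*$, $M=-5B_{q^2}^*$. Then
\begin{equation}\label{eq: ZS}
 P_t-M_y+[P,M]=0.
\end{equation}
Set $\hbar=1$ and expand in weight; each weight contains finitely many terms. The normal coordinates of CKP are homogeneous. By \eqref{eq: D type},
\[
 P=k_1\p^2+k_2\p^3+U\p+(\text{weight}\ge4),\qquad k_1,k_2\in\CC.
\]

Let $P_0(\p),M_0(\p)$ be the parts of $P,M$ with constant coefficients. Let $P_1,M_1$ be the symbols of the parts linear in $u$, acting on $e^{\zeta x}$. Put $\eta=\zeta+\xi$. The linear part of \eqref{eq: ZS} is
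\[
 \big(5\omega_{q^2}-M_0(\eta)+M_0(\zeta)\big)P_1=\big(3\xi q-P_0(\eta)+P_0(\zeta)\big)M_1.
\]
Substitute $3q=v:=(P_0(\eta)-P_0(\zeta))/\xi$. The right hand side vanishes. The series $P_1$ does not, since its lowest term in $\xi,\zeta$ is $3\zeta$. By \eqref{eq: BC data},
\[
 9\big(M_0(\eta)-M_0(\zeta)\big)=5\xi v^2+5\xi^3v-\xi^5.
\]
On the right, the coefficient of $\eta^2\zeta$ is $5k_1^2$, so $k_1=0$. The coefficient of $\eta^4\zeta$ is then $5(k_2-1)^2$, so $k_2=1$. It follows that $M_0=\p^5+O(\p^6)$.

Now compare with the Lax pair of the BKP equation \cite{KD},
\[
 P_{\mathrm B}=\p^3+U\p,\qquad M_{\mathrm B}=\p^5+\tfrac53U\p^3+\tfrac53U_x\p^2+\tfrac59(2U_{xx}+U^2+V)\p.
\]
For this pair, the left hand side of \eqref{eq: ZS} equals $\frac19\mathcal E\p$, where $\mathcal E$ is the left hand side of \eqref{eq: fifth} with $\theta=1$. On CKP we have $\mathcal E=-\frac{15}2U_xU_{xx}$. So $Z=M-M_{\mathrm B}$ satisfies
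\[
 Z_y-[P_{\mathrm B},Z]=-\tfrac56U_xU_{xx}\p+[P-P_{\mathrm B},Z]+(\text{weight}\ge9).
\]
The first term on the right has weight $8$. Hence the lowest nonzero component $Z_m$ of $Z$ has weight $m\le5$, and $(Z_m)_y-[P_{\mathrm B},Z_m]$ equals $0$ or $-\frac56U_xU_{xx}\p$. In both cases its symbols do not depend on $q_1$.

But $Z_m$ has no part with constant coefficients. Its symbol of lowest degree $n\ge1$ gets multiplied by $3\sum\xi_iq_i-(\zeta+\sum\xi_i)^3+\zeta^3$. The product depends on $q_1$, a contradiction.
\end{proof}

Regularity at $w=0$ is needed here. If $\phi$ is an eigenfunction of CKP, then $w=\phi^2$ gives an extension whose dispersive terms have $w$ in the denominator.

\begin{proposition}\label{prop: twisted}
Two graded deformations of the D type system with the same invariant sector are related by a graded Miura transformation that changes only $w$.
\end{proposition}
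\begin{proof}
Suppose they agree modulo $\hbar^k$, $k\ge1$. Let $X_aw$ and $Zu(c)$ be the differences of the $\hbar^k$--terms of $D_aw$ and $D_*u(c)$. Extend $X_a$ and $Z$ to derivations, with $X_au_i=0$. Then
\begin{equation}\label{eq: twisted cocycle}
 D^0_aZu(c)+X_aD^0_*u(c)=ZD^0_au(c).
\end{equation}
This equation is homogeneous in $w$, so we fix the degree $m$ in $w$, which is odd. We use symbols in which the factors $w$ carry variables $\zeta_1,\dots,\zeta_m$ with sum $\zeta$, and have $q_j=0$. The change $w\mapsto w+\hbar^kY$ subtracts $\p Y$ from $Zu_0$. By \eqref{eq: D type},
\[
 D^0_*u_0=w_x,\qquad D^0_*u_{i+1}=w\,\p u_i-(2i+1)w_xu_i.
\]

\emph{Terms free of $u$.} For their symbols, \eqref{eq: twisted cocycle} reads $Z((a-a(0))c)=c(0)X_a$. Hence $Z(c)=Ac(0)+Bc'(0)$ and $X_a=a'(0)B$, where $A,B$ are polynomials of degree $k+1$ in the $\zeta_j$. We claim that $B=0$ and that $\zeta$ divides $A$.

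Let $\hat Z$ be the symbol of the terms linear in $u$, with variables $(\xi,z)$ for the factor $u$. For $c(0)=0$, the part of \eqref{eq: twisted cocycle} linear in $u$ is
\[
 \hat Z(E_ac)=(A+B\p_{q_1})Q^0_a(c)(\zeta,q_1;\xi,z)\big|_{q_1=0}-a[0,z]\,c'(0)\,\hat B-a'(0)\,I(c)\,B.
\]
Here $I(q^{i+1})=(\xi-(2i+1)\zeta)z^i$ and $\hat B=\sum_j(\zeta_j+\xi)B|_{\zeta_j\to\zeta_j+\xi}$. By \eqref{eq: W},
\[
 \xi\zeta z^2q=(\xi+\zeta)E_{q^2}\,q-E_q\,c_0,\qquad c_0=\xi zq+(\xi+\zeta)q^2.
\]
We have $I(c_0)=z(2\xi^2-3\xi\zeta-3\zeta^2)$, and \eqref{eq: Q} gives
\[
 (\xi+\zeta)Q^0_{q^2}(q)-Q^0_q(c_0)=\xi(\xi-\zeta)z^2+(\xi^2+7\xi\zeta+4\zeta^2)zq_1+O(q_1^2).
\]
Combining these formulas,
\[
 \xi\zeta z^2\hat Z(q)=z^2\xi(\xi-\zeta)A+z\big((\xi+\zeta)(3\xi+\zeta)B-\zeta\hat B\big).
\]
Since $\hat Z(q)$ is a polynomial, $\zeta$ divides $A$ and $\zeta\hat B=(\xi+\zeta)(3\xi+\zeta)B$.

The terms linear in $\xi$ in the last equation give $(m+k+1)B=4B$. So $B=0$ unless $m=1$ and $k=2$. In that case $B$ is a multiple of $\zeta^3$, and the coefficient of $\xi^4$ again gives $B=0$. The change of $w$ with symbol $A/\zeta$ now removes all terms free of $u$.

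\emph{The remaining terms.} Suppose that the lowest degree in $u$ of the pair $(X,Z)$ is $n\ge1$. Let $\xi_S=\zeta+\sum\xi_i$. In this degree \eqref{eq: twisted cocycle} reads
\[
 Z(E_ac)+\xi_Sc(0)X_a=0.
\]
By \eqref{eq: W}, $W_qZ(qc)=0$. Here $W_q\ne0$ because $m,n\ge1$, so $Z(c)=c(0)Z(1)$. Taking $a=q$ and $c=1$ gives $Z(1)\sum\xi_iq_i=-\xi_SX_q$, so $\xi_S$ divides $Z(1)$. A change of $w$ therefore removes $Z$ in this degree, and then $X_a$ vanishes in this degree too. Induction on $n$, for every $m$, and then on $k$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem: main}}\label{sec: proof}
Consider a graded deformation for the series $(A_{2N-1},G)$. By Propositions~\ref{prop: classification} and~\ref{prop: no CKP}, a Miura transformation of $\A$ turns its invariant sector into $\mathrm{BKP}_\lambda$. By Proposition~\ref{prop: twisted}, the whole deformation is then equivalent to \eqref{eq: model} with $\hbar^2$ replaced by $\lambda\hbar^2$. It is trivial exactly when $\lambda=0$. This proves (1).

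For the series $(D_{N+1},G)$, repeat the A type part of the proof of Proposition~\ref{prop: classification}. Every cocycle that occurs satisfies $\iota X_{a(q)}\iota=X_{a(-q)}$. If $X=[D^0,Y]$, we may therefore replace $Y$ by $\frac12(Y+\iota Y\iota)$. The deformation is thus equivalent to $\mathrm{KP}_\lambda$ by a graded Miura transformation. This transformation restricts to the invariant sector and identifies it with $\mathrm{CKP}_\lambda$, which proves (2).

By Proposition~\ref{prop: classification}, every nontrivial B type deformation is equivalent to BKP or CKP after rescaling. These two are not equivalent, since BKP extends to the D type system and CKP does not. This proves (3).

All the arguments hold for any $d\ge4$. Taking $d=4$ gives the last assertion of the theorem. \qed

\end{document}
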